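\documentclass[a4paper,11pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\dm}{d_{\mathrm{max}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Fq}{\mathbb{F}_q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{exam}{Example}[section]

\begin{document}
\pagestyle{plain}

\title{On Perfect Locally Repairable Codes and Matroids via Multigraphs and Hall's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of [T.~Westerb\"ack \emph{et al.}, ``On the combinatorics of locally repairable codes via matroid theory''], on the existence and nonexistence of matroids and locally repairable codes (LRCs) that meet the generalized Singleton bound. Nonexistence is proved by recording the overlaps of the repair sets in a multigraph. Existence is proved by reading the repair sets off a multigraph and applying Hall's theorem to a generic parity-check matrix. Neither cyclic flats nor gammoids are needed. All five cases of the theorem are obtained, for every $\delta\geq2$, for matroids, almost affine codes and linear codes at once, and with the original field size.
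\end{abstract}

\section{Introduction}

A distributed storage system should survive many simultaneous node failures, and it should repair a few failures by contacting only a few nodes. Locally repairable codes (LRCs) serve both purposes. In an $(n,k,d,r,\delta)$-LRC, the numbers $n$, $k$ and $d$ are the length, dimension and minimum distance, and each symbol lies in a set of at most $r+\delta-1$ symbols within which any $\delta-1$ erasures can be repaired. The price of locality is expressed by the generalized Singleton bound
\begin{equation}\label{eq:singleton}
d\leq d^*:=n-k+1-\left(\left\lceil\frac kr\right\rceil-1\right)(\delta-1).
\end{equation}

Westerb\"ack, Freij-Hollanti, Ernvall and Hollanti \cite{WFEH} extended these parameters and the bound to matroids, and called a code or matroid \emph{perfect} if $d=d^*$. Their main theorem describes, in five cases, how large $d$ can be for given $(n,k,r,\delta)$. The purpose of this paper is to prove that theorem by elementary means.

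\subsection{Related work}

The bound \eqref{eq:singleton} was proved for linear codes in \cite{Gopalan} for $\delta=2$, and in \cite{Prakash} for all $\delta$. Song \emph{et al.} \cite{Song} and Wang and Zhang \cite{Wang} decided for several ranges of parameters whether it is attained. The proof in \cite{WFEH} has four stages. It derives a structure theorem from the lattice of cyclic flats, constructs matroids by verifying the cyclic flat axioms, identifies these matroids with gammoids, and invokes Lindstr\"om's representation theorem \cite{Lindstrom}. P\"oll\"anen \emph{et al.} \cite{Pollanen} sharpened two of the five cases by the same method, and Cai \emph{et al.} \cite{Cai} gave further upper bounds.

The work closest to ours is that of Khabbazian \cite{Khabbazian}, continued with M\'edard \cite{KM}. It shows that, for linear codes with $\delta=2$, attaining \eqref{eq:singleton} is equivalent to the existence of the multigraphs in Definition~\ref{def:sparse} below. The proof in \cite{Khabbazian} passes from codes to Tanner graphs and then to pruned graphs, which are brought into normal form by two iterative procedures, each shown not to decrease the distance. We take the multigraph problem from that work, but reach it in one step, for all $\delta$ and all matroids.

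Several other ingredients are also borrowed. Lemma~\ref{lem:nullity} is the greedy argument of \cite{Gopalan,Prakash}. Inequality \eqref{eq:union} appears in \cite{Song} for linear codes and in \cite{WFEH} for matroids. The link between matchings and generic minors is classical \cite{Edmonds}, and parity-check matrices with a prescribed support were used for LRCs in \cite{TBF,Khabbazian}. The graphs in the Appendix are adapted from \cite{WFEH}, as is the idea of sorting components by size.

\subsection{Contributions and organization}

The main result is Theorem~\ref{thm:main}. It contains \cite[Theorem IV.4]{WFEH} for matroids and \cite[Theorem V.5]{WFEH} for linear codes. The proof has three steps.
\begin{enumerate}[(i)]
\item In Section~\ref{sec:matroids}, one inequality for the nullity gives \eqref{eq:singleton} and shows that a perfect matroid yields a sparse multigraph. This replaces the lattice of cyclic flats and the structure theorem.
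\item In Section~\ref{sec:constructions}, one application of Hall's theorem produces linear codes directly. This replaces the matroid construction, the gammoid and the representation theorem.
\item In the Appendix, the five cases are read off from the multigraphs.
\end{enumerate}
Section~\ref{sec:applications} recovers the general linear LRCs of \cite[Theorem V.1]{WFEH} and the criterion of \cite{Khabbazian}. No result on LRCs is assumed.

\section{Preliminaries}

\subsection{Parameters $(n,k,d,r,\delta)$ of matroids and codes}

Let $M=(\rho,E)$ be a matroid with $n=|E|$ and $k=\rho(E)>0$. We write $\cl$ for its closure and $\eta(X)=|X|-\rho(X)$ for its nullity. Its \emph{minimum distance} is
$$d=\min\{|X|:\rho(E\setminus X)<k\}.$$
Let $r\geq1$ and $\delta\geq2$. A \emph{locality set} is a set $S\subseteq E$ with $|S|\leq r+\delta-1$ such that $\rho(S\setminus Y)=\rho(S)$ whenever $|Y|\leq\delta-1$. If the locality sets cover $E$, then $M$ is an \emph{$(n,k,d,r,\delta)$-matroid}.

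A code $C\subseteq\mathbb A^n$ is \emph{almost affine} if $\rho(X)=\log_{|\mathbb A|}|C_X|$ is an integer for every $X\subseteq[n]=\{1,\ldots,n\}$, where $C_X$ is the projection of $C$ to $X$. Then $\rho$ is the rank function of a matroid \cite{Simonis}. Linear codes are almost affine. Two distinct codewords agree on $X$ exactly when $\rho(X)<k$, so $C$ and its matroid have the same minimum distance, and the same holds for each projection. Thus $C$ is an $(n,k,d,r,\delta)$-LRC exactly when its matroid is an $(n,k,d,r,\delta)$-matroid. It therefore suffices to prove upper bounds for matroids and lower bounds for linear codes.

We use the abbreviations
$$\ell=r+\delta-1,\qquad h=\left\lceil\frac kr\right\rceil,\qquad a=hr-k,\qquad m=\left\lceil\frac n\ell\right\rceil,\qquad b=m\ell-n,$$
so that $0\leq a<r$ and $0\leq b<\ell$. The range of parameters in the main theorem is
\begin{equation}\label{eq:range}
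0<r<k\leq n-h(\delta-1),\qquad\delta\geq2.
\end{equation}
The upper bound on $k$ says that $m\ell-b\geq h\ell-a$. Hence \eqref{eq:range} gives $m\geq h\geq2$, and $m>h$ if $b>a$.

\subsection{Multigraphs}

Multigraphs may have parallel edges but no loops. For a set $I$ of vertices, $e(I)$ is the number of edges with both ends in $I$. A multigraph is \emph{$r$-degenerate} if its vertices can be ordered so that each is joined to the earlier ones by at most $r$ edges. For sets $F_i$ we write $F_I=\bigcup_{i\in I}F_i$.

\begin{definition}\label{def:sparse}
A multigraph is \emph{sparse} if it has $m$ vertices and $b$ edges, and $e(I)\leq a$ for every set $I$ of $h$ vertices.
\end{definition}

\subsection{Two classical facts}

By Hall's theorem \cite{Hall}, a set $X$ on one side of a bipartite graph can be matched into the other side if every $Y\subseteq X$ has at least $|Y|$ neighbors. A nonzero polynomial over $\Fq$ of degree less than $q$ in each variable takes a nonzero value at some point with coordinates in $\Fq$ \cite[Lemma 2.1]{Alon}.

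\section{Locally Repairable Matroids}\label{sec:matroids}

\subsection{The generalized Singleton bound}

\begin{lemma}\label{lem:nullity}
Let $M=(\rho,E)$ be an $(n,k,d,r,\delta)$-matroid and let $X\subseteq E$.
\begin{enumerate}[(i)]
\item If $\rho(X)<k$, then $\eta(X)\leq n-k+1-d$.
\item If $S\not\subseteq\cl(X)$ is a locality set, then $\rho(X\cup S)\leq\rho(X)+r$ and $\eta(X\cup S)\geq\eta(X)+\delta-1$.
\item If $\rho(X)\leq jr$ with $0\leq j<h$, then $\eta(X)\leq j(\delta-1)+d^*-d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Add any $k-1-\rho(X)$ elements to $X$. The resulting set has rank less than $k$, so its size $k-1+\eta(X)$ is at most $n-d$.

(ii) As $S\cap X$ does not span $S$, we can choose $\delta-1$ elements of $S\setminus X$, and the rest of $S$ spans them. Hence $\rho(X\cup S)-\rho(X)\leq|S\setminus X|-(\delta-1)\leq r$, which gives both claims.

(iii) A set of rank less than $k$ has a locality set not contained in its closure. Starting from $X$, adjoin such a locality set $h-1-j$ times. By (ii), the rank stays at most $(h-1)r<k$, and the nullity grows by at least $(h-1-j)(\delta-1)$. Now apply (i).
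\end{proof}

Taking $X=\emptyset$ and $j=0$ in (iii) proves \eqref{eq:singleton} for all $(n,k,d,r,\delta)$-matroids.

\subsection{The multigraph of a perfect matroid}

\begin{thm}\label{thm:necessary}
Assume \eqref{eq:range}. If there is a perfect $(n,k,d,r,\delta)$-matroid, then there is a sparse multigraph.
\end{thm}

\begin{proof}
Take an inclusion-minimal family of locality sets covering $E$. It has at least $m$ members, and we keep $m$ of them, $S_1,\ldots,S_m$. None is contained in the union of the others. We claim that
\begin{equation}\label{eq:union}
|S_I|\geq k+h(\delta-1)=h\ell-a\qquad\text{whenever }|I|=h.
\end{equation}
By symmetry, let $I=[h]$, and put $X_j=S_1\cup\cdots\cup S_j$. We show by induction that $\rho(X_j)\leq jr$ and $\eta(X_j)\geq j(\delta-1)$ for $0\leq j\leq h$. This is clear for $j=0$. If it holds for some $j<h$, then Lemma~\ref{lem:nullity}(iii) gives $\eta(\cl(X_j))\leq j(\delta-1)\leq\eta(X_j)$, so $\cl(X_j)=X_j$. Thus $S_{j+1}\not\subseteq\cl(X_j)$, and Lemma~\ref{lem:nullity}(ii) completes the induction. Now $\eta(X_h)\geq h(\delta-1)>n-k+1-d$, so $\rho(X_h)=k$ by Lemma~\ref{lem:nullity}(i). This proves \eqref{eq:union}.

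Enlarge each $S_i$ within $E$ to size $\ell$, which preserves \eqref{eq:union}. Build a multigraph on $[m]$ by adding, for each $x\in E$, a path whose vertices are the indices $i$ with $x\in S_i$. If $x$ lies in $p\geq1$ of the sets indexed by $I$, then its path contributes at most $p-1$ edges to $e(I)$, and exactly $p-1$ when $I=[m]$. Summing over $x\in S_I$, we get
$$e(I)\leq\ell|I|-|S_I|,\qquad\text{with equality for }I=[m].$$
So any $h$ vertices span at most $a$ edges, and there are at least $m\ell-n=b$ edges in all. Delete edges until $b$ remain.
\end{proof}

\section{Constructions and the Maximal Minimum Distance}\label{sec:constructions}

\subsection{General construction}

We prescribe $\nu_i$ parity checks on each of the sets $F_i$, and choose all coefficients generically. Write $\nu_I=\sum_{i\in I}\nu_i$.

\begin{thm}\label{thm:construction}
Let $1\leq k<n$, let $F_1,\ldots,F_N\subseteq[n]$, and let $\nu_i$ be integers with $1\leq\nu_i\leq|F_i|$ and $\nu_{[N]}\leq n-k$. Put
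$$D=\max\{\nu_I:I\subseteq[N],\ |F_I|-\nu_I<k\}.$$
Over every field $\Fq$ with $q\geq2^n$ there is a linear code of length $n$, dimension $k$ and minimum distance at least $n-k+1-D$, in which every codeword that is nonzero on $F_i$ has more than $\nu_i$ nonzero entries there.
\end{thm}

\begin{proof}
Let $H$ be an $(n-k)\times n$ matrix that has, for each $i$, a group of $\nu_i$ rows with support $F_i$. The remaining rows have support $[n]$, and all nonzero entries are distinct indeterminates. Join a column to a row when their common entry is nonzero.

Let $X$ be a set of $n-k-D$ columns and let $\emptyset\neq Y\subseteq X$. Then $Y$ has exactly $n-k-\nu_I$ neighbors, where $I=\{i:F_i\cap Y=\emptyset\}$. If $\nu_I\leq D$, this number is at least $|X|\geq|Y|$. If $\nu_I>D$, then $|F_I|-\nu_I\geq k$, and again $|Y|\leq n-|F_I|\leq n-k-\nu_I$. By Hall's theorem, $X$ can be matched into the rows. The minor on $X$ and the matched rows is a nonzero polynomial, since different matchings give different monomials.

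Multiply together one such minor for each $X$ and, for each $i$, all $\nu_i\times\nu_i$ minors in the $i$th group of rows and the columns $F_i$. The product is nonzero. An indeterminate occurs in fewer than $2^{n-1}$ minors of each of the two kinds, since the minors containing it have distinct column sets of a fixed size, all including its column. So the product has degree less than $q$ in each variable, and we can substitute elements of $\Fq$ at which it does not vanish.

Now any $n-k-D$ columns of $H$ are independent, and so are any $\nu_i$ columns of $F_i$ within the $i$th group of rows. Any $k$-dimensional subspace of $\ker H$ is a code as required.
\end{proof}

\subsection{Construction from a multigraph}

\begin{corollary}\label{cor:graph}
Assume \eqref{eq:range}, let $q\geq2^n$, and let $G$ be a multigraph on $[m]$ with $b$ edges.
\begin{enumerate}[(i)]
\item If $1\leq g\leq m$ and $e(I)\leq r|I|-k$ whenever $|I|\geq g$, then there is a linear $(n,k,d,r,\delta)$-LRC over $\Fq$ with $d\geq n-k+1-(g-1)(\delta-1)$.
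\item If $G$ is sparse and $r$-degenerate, then there is a perfect linear $(n,k,d,r,\delta)$-LRC over $\Fq$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $F_i$ consist of the edges at $i$, together with enough new elements, used in no other set, to make $|F_i|=\ell$. This is possible since $b<\ell$. Then $|F_I|=\ell|I|-e(I)$, and in particular $|F_{[m]}|=n$. With all $\nu_i=\delta-1$, we have $|F_I|-\nu_I=r|I|-e(I)\geq k$ whenever $|I|\geq g$. Hence $\nu_{[m]}\leq n-k$ and $D\leq(g-1)(\delta-1)$. Theorem~\ref{thm:construction} gives the code, with the $F_i$ as locality sets.

(ii) If $|I|\geq h$, remove the last vertex of $I$ repeatedly until $h$ vertices remain. This shows that $e(I)\leq a+r(|I|-h)=r|I|-k$. Apply (i) with $g=h$, and then \eqref{eq:singleton}.
\end{proof}

\subsection{The maximal $d$ for given $(n,k,r,\delta)$}

\begin{thm}\label{thm:main}
Assume \eqref{eq:range} and let $q\geq2^n$. Let $\dm$ be the largest minimum distance, for the parameters $(n,k,r,\delta)$, in any one of the following classes: matroids, almost affine LRCs, and linear LRCs over $\Fq$. Then $\dm\leq d^*$, and the following hold.
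\begin{enumerate}[(i)]
\item If $a\geq b$, then $\dm=d^*$.
\item If $b>a$, then $\dm\geq n-k+1-h(\delta-1)+\max\{0,b-r\}$.
\item If $b>a$ and $a<h-1$, then $\dm=d^*$ if and only if $a\geq\lfloor h/2\rfloor$ and
\begin{equation}\label{eq:forest}
m\geq h-1+(b-a)\left(1+\frac1t\right),\qquad\text{where }t=\left\lfloor\frac a{h-1-a}\right\rfloor.
\end{equation}
\item If $b>a\geq h-1$, $h\geq3$ and $m\geq z-\lfloor z/u\rfloor+2$, where
$$s=\left\lfloor\frac a{h-1}\right\rfloor,\qquad z=\left\lceil\frac bs\right\rceil,\qquad u=\left\lceil\frac{h+1}2\right\rceil,$$
then $\dm=d^*$.
\item If $b>a\geq h-1$, $h=2$ and $m\geq\lceil b/a\rceil+1$, then $\dm=d^*$.
\end{enumerate}
\end{thm}

\begin{proof}
See the Appendix.
\end{proof}

Parts (i)--(iii) are as in \cite{WFEH}.\footnote{Theorem numbers refer to the arXiv text of \cite{WFEH}. Its Theorem V.4(ii), on almost affine codes, is printed without the hypothesis that \eqref{eq:forest} fails, and in that form it conflicts with its Theorem V.5(iii). Part (iii) above is the corrected statement.} We check that (iv) and (v) contain the corresponding statements there. In (v), the hypothesis of \cite{WFEH} has $\min\{a,\lfloor(r-1)/2\rfloor\}$ in place of $a$, and so implies ours. The present form of (v) is due to \cite{Pollanen}.

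For (iv), put $\tau=\lfloor(r-1)/s\rfloor$, write $b=ps\tau u+b'$ with $0\leq b'<s\tau u$, and let $x=\lceil b'/s\rceil$. The hypothesis of \cite{WFEH} is $m\geq p(\tau(u-1)+2)+y$, where $y=0$ if $b'=0$, and $y=x-\lfloor x/u\rfloor+1+\min\{\lfloor x/u\rfloor,1\}$ otherwise. As $z=p\tau u+x$, our threshold equals $p\tau(u-1)+x-\lfloor x/u\rfloor+2$, which is no larger when $p\geq1$. When $p=0$, the inequality $b>s(h-1)$ gives $x=z\geq h\geq u$, and the two thresholds agree.

\begin{exam}
For $(n,k,r,\delta)=(46,7,3,7)$ we have $(h,a,m,b)=(3,2,6,8)$. The graph $K_{2,4}$ is sparse and $2$-degenerate, so there is a perfect linear LRC, with $d=28$. This is an instance of (iv), for which \cite{WFEH} would require $m\geq8$.
\end{exam}

\section{Applications to $(n,k,d,r,\delta)$-LRCs}\label{sec:applications}

The two corollaries below are not needed for Theorem~\ref{thm:main}. The first is \cite[Theorem V.1]{WFEH}, which was obtained there from gammoids.

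\begin{corollary}
In Theorem~\ref{thm:construction}, suppose that the sets $F_i$ cover $[n]$, and that each $F_i$ has more than $\nu_i$ elements lying in no other set. Then the code is an $(n,k,d,r,\delta)$-LRC with
$$d=n-k+1-D,\qquad r=\max_i(|F_i|-\nu_i),\qquad\delta=1+\min_i\nu_i.$$
\end{corollary}

\begin{proof}
Every subset of $F_i$ of size $|F_i|-\nu_i+\delta-1$ is a locality set. Let $I$ attain the maximum $D$. For each $i\in I$, remove from $F_I$ some $\nu_i$ elements that lie only in $F_i$. The remaining elements still span $F_I$, so $\rho(F_I)\leq|F_I|-D<k$. Lemma~\ref{lem:nullity}(i) now gives $d\leq n-k+1-D$.
\end{proof}

For linear codes with $\delta=2$, the second is the criterion of \cite{Khabbazian}.

\begin{corollary}
Assume \eqref{eq:range} and $b\leq a+r$, which always holds if $\delta\leq a+2$. Then a perfect matroid exists if and only if a sparse multigraph exists, and in that case there is a perfect linear LRC over every $\Fq$ with $q\geq2^n$.
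\end{corollary}

\begin{proof}
If $|I|>h$, then $e(I)\leq b\leq a+r\leq r|I|-k$. So Corollary~\ref{cor:graph}(i) applies with $g=h$ to every sparse multigraph. The converse is Theorem~\ref{thm:necessary}.
\end{proof}

\section{Conclusions}

The existence and nonexistence theorem of \cite{WFEH} follows from one nullity inequality, Hall's theorem, and a count of edges in multigraphs. The argument does not settle the whole range $b>a\geq h-1$. For $\delta=2$, that range is known to contain a hard extremal problem on graphs of large girth \cite{Khabbazian,KM}. We have also made no attempt to reduce the field size below $2^n$.

\appendix

The bound $\dm\leq d^*$ was proved after Lemma~\ref{lem:nullity}. By Corollary~\ref{cor:graph}(ii), equality holds whenever there is a sparse $r$-degenerate multigraph. In each construction below, we add isolated vertices to bring the number of vertices up to $m$.

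\begin{proof}[\bf Proof of Theorem \ref{thm:main}(i)]
Join two vertices by $b$ parallel edges. As $b\leq a<r$, this multigraph is sparse and $r$-degenerate.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}(ii)]
Here $m\geq h+1$. If $b<r$, apply Corollary~\ref{cor:graph}(i) with $g=h+1$ to the same multigraph. This is allowed since $r|I|-k\geq r+a>b$ for $|I|>h$.

If $b\geq r$, then (i) gives a perfect linear LRC of length $(m-1)\ell\geq h\ell$ with the same $k$, $r$ and $\delta$. Its minimum distance is
$$d^*-(\ell-b)=n-k+1-h(\delta-1)+(b-r).$$
Bring the length up to $n$ by repeating a coordinate. The distance does not decrease, and each copy can take the place of the original in a locality set.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}(iii)]
Put $c=h-1-a\geq1$, so that $t=\lfloor a/c\rfloor$. The condition $a\geq\lfloor h/2\rfloor$ is equivalent to $a\geq c$, that is, to $t\geq1$.

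\emph{Necessity.} If $\dm=d^*$, then Theorem~\ref{thm:necessary} gives a sparse multigraph. Order its components so that those that are not trees come first, followed by the trees in nonincreasing order of size. List the vertices component by component, so that every initial segment of each component is connected. Let $A$ consist of the first $h$ vertices, let $v$ be the last of these, and let $K$ be the component of $v$.

Suppose that $j$ trees precede $K$. A connected multigraph on $p$ vertices has $p-1$ edges if it is a tree, and at least $p$ edges otherwise. Hence $a\geq e(A)\geq h-j-1$, which says that $j\geq c$. These $j$ trees lie in $A$, so the smallest has at most $\lfloor a/c\rfloor=t$ edges. Therefore $K$ and all later components are trees with at most $t$ edges.

Group the $m-h+1$ vertices from $v$ onwards by component. A group with $p$ vertices has $p\leq t+1$, and its component has exactly $p-1\leq pt/(t+1)$ edges not counted in $e(A)$. (For $K$, this holds because $K\cap A$ is a subtree.) Summing over the groups gives
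$$0<b-a\leq b-e(A)\leq\frac t{t+1}\,(m-h+1).$$
Thus $t\geq1$ and \eqref{eq:forest} holds.

\emph{Sufficiency.} Take $c$ disjoint paths with $t$ or $t+1$ edges each and $a$ edges in total. Add $\lceil(b-a)/t\rceil$ further disjoint paths with at most $t$ edges each and $b-a$ edges in total. This forest has $b$ edges and $(h-1)+(b-a)+\lceil(b-a)/t\rceil$ vertices, which is at most $m$ by \eqref{eq:forest}. A set of $h$ vertices meeting at most $c$ components spans at most $a$ edges, since the $c$ largest components have $a$ edges. A set of $h$ vertices meeting more than $c$ components spans at most $h-c-1=a$ edges. So the forest is sparse, and it is $1$-degenerate.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}(iv) and (v)]
In both cases let $s=\lfloor a/(h-1)\rfloor\geq1$ and $z=\lceil b/s\rceil$. Suppose that $\Gamma$ is a simple graph with at most $m$ vertices, $z$ edges, and no cycle of length at most $h$. Give its edges multiplicities between $1$ and $s$ with sum $b$. Any $h$ vertices induce a forest in $\Gamma$, so they span at most $(h-1)s\leq a$ edges of the multigraph, which is therefore sparse. It remains to choose $\Gamma$ so that the multigraph is $r$-degenerate.

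For (v), we have $s=a<r$. Take a path with $z$ edges, which has $\lceil b/a\rceil+1\leq m$ vertices, and order the vertices along the path.

For (iv), join two vertices by $\lfloor z/u\rfloor$ internally disjoint paths of length $u\geq2$, and attach to one of the two a pendant path made of the remaining edges. This graph has $z-\lfloor z/u\rfloor+2\leq m$ vertices, and every cycle has length $2u>h$. Put the two chosen vertices first. They are not adjacent, and every other vertex meets at most $2s\leq(h-1)s\leq a<r$ edges of the multigraph.
\end{proof}

\end{document}
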